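\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\newtheorem{rem}{\indent Remark}
\newtheorem{ass}{Assumption}

\title[Strongly coupled neurons: estimation from spike trains]{Estimation of the spiking rate and of the synaptic weights from spike trains in strongly coupled systems of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ leaky neurons with reset, coupled by a signed matrix of synaptic weights, and observe only their spike times on $[0,t]$. The weights, the leak rates, the membrane potentials and the spiking rate functions are all unknown. The matrix has bounded operator norm, but the bound is arbitrary, so the network may be dense and strongly coupled. No stationarity or mixing is assumed. For a neuron with $d$ inputs, a spiking rate of smoothness $\beta$ and a potential which is bounded on average, we estimate all these objects with squared error of order $t^{-2\beta/(2\beta+1)}+d\log N/t$. This joint rate is minimax, up to a factor $\log N$ for dense networks. For dense networks we also show that a recording time of order $N$ is necessary and sufficient, and is attained by a polynomial time algorithm. The main probabilistic tool is a dimension-free bound on the effect of adding one spike to a trajectory, valid at every coupling strength.
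\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the statistical identification of a network of spiking neurons. We ask how long the spikes have to be recorded in order to learn both the synaptic weights of a neuron and the function which turns its membrane potential into a spiking rate.

We work with the piecewise deterministic Markov model of \cite{GL,DGLP}. Neuron $k$ spikes at rate $f_k(X^k_t)$, where $X^k_t$ is its potential. Its potential is then reset to $0$, and that of neuron $l$ moves by $W_{lk}$. Between spikes, the potentials relax exponentially to equilibrium values. Hodara, Krell and L\"ocherbach \cite{HKL} single out the connections and the spiking rate as the two features to be inferred, and they treat the second one. They obtain the optimal rate $t^{-\beta/(2\beta+1)}$ when $N$ is fixed, the weights are known and equal, and all membrane potentials are observed. Their proof rests on ergodicity, with constants depending on $N$.

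Large recordings contain spike times and no potentials. The two questions are then tied together, since the argument of $f_k$ is an unknown linear functional of the past spikes. Moreover, a strongly coupled network need not mix within the duration of the recording. A basic example is given by independent centered weights of variance $\sigma^2/N$ with $\sigma$ large, the scaling in which Sompolinsky, Crisanti and Sommers \cite{SCS} found chaos in rate models. There each neuron has $N-1$ inputs, whose absolute values sum to order $\sqrt N$.

We solve the joint problem for matrices $W$ of bounded operator norm. For a neuron with $d$ inputs, a least squares estimator recovers the weights, the leak rate, the hidden potential and the spiking rate with squared error of order
$$ t^{-\frac{2\beta}{2\beta+1}}+\frac{d\log N}{t}. $$
Thus the exponent of \cite{HKL} is attained without observing any potential and without knowing any weight, as long as $d\log N\le t^{1/(2\beta+1)}$. Both terms are necessary, up to replacing $\log N$ by $\log(eN/d)$. For dense networks we remove the logarithm from the recording time: $t$ of order $N$ is necessary and sufficient to learn the weights with a given accuracy, and this can be done in polynomial time.

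The difficulty is to show that parameters which predict the spikes well are close to the true ones. The covariates are produced by the network, whose feedback could suppress their fluctuations in some directions, and an error on the weights could be compensated by a change of the rate function. We exclude both possibilities by inserting artificial spikes, to which the rest of the trajectory does not react. The main estimate says that the Fisher information of this perturbation is bounded independently of $N$ and of the initial state. It takes the place of ergodicity and of the regularity of the invariant density.

In the literature, the spiking rate has been estimated in the mean field limit in \cite{DLLL,DLV}, again from observed potentials. From spike trains, the interaction graph is estimated in \cite{DGLO,DGNP}. Recently \cite{MS,LBBHD} recovered the graph of sparse Hawkes networks in polylogarithmic or logarithmic time. These works do not estimate a rate function. Lasso estimators of the weights \cite{HRR} require a lower bound on a Gram matrix, which is derived in \cite{OR} from a Kalikow decomposition. The works closest to our question are \cite{WXDS,GR}, which allow an unknown monotone link. In discrete time, Gao and Raskutti \cite{GR} estimate the weights at rate $t^{-1/3}\sqrt{d\log(tN)}$, \emph{assuming} that the prediction error controls the error on the weights. Theorem \ref{theo:ident} below proves an inequality of this kind for the spiking model, with a constant free of $d$ and $N$. We know of no earlier guarantee for dense, strongly coupled networks in this model, even with a known rate function.

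Several ideas are borrowed. Passing from prediction to parameters follows Klivans and Meka \cite{KM}, and replacing mixing by conditional bounds on short blocks follows \cite{SMTJR}. That an averaged derivative reveals the direction of a single index goes back to Brillinger \cite{Br}. The algorithm of Section \ref{sec:online} combines the Isotron \cite{KS} with defensive forecasting \cite{VTS}.

Section \ref{sec:model} contains the model and the statements. The two probabilistic results, Theorems \ref{theo:add} and \ref{theo:ident}, are proved in Sections \ref{sec:add} and \ref{sec:ident}. The rate of convergence (Theorem \ref{theo:main}), its optimality (Theorem \ref{theo:lower}) and the result on the recording time (Theorem \ref{theo:online}) are proved in Sections \ref{sec:main}, \ref{sec:lower} and \ref{sec:online}.

\section{The model}\label{sec:model}

\subsection{The dynamics}
Let $N\geq2$, let $W$ be a real $N\times N$ matrix with zero diagonal, and let $\lambda_k\geq0$ and $m_k\in\R$. Given independent Poisson random measures $\Pi^k$ on $\R_+^2$ with Lebesgue intensity, consider
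\begin{equation}\label{eq:dyn}
\begin{aligned}
X^k_t&=x_k-\lambda_k\int_0^t(X^k_s-m_k)ds-\int_0^tX^k_{s-}dZ^k_s+\sum_lW_{kl}Z^l_t,\\
Z^k_t&=\int_0^t\int_0^\infty1_{\{z\le f_k(X^k_{s-})\}}\Pi^k(ds,dz),\qquad 1\le k\le N.
\end{aligned}
\end{equation}
We write $P_x$ for the law of the process started from $x\in\R^N$ and $(\cF_t)$ for the filtration of $Z$. We put $\Lambda^k_t=f_k(X^k_{t-})$ and $d\tilde Z^k_t=dZ^k_t-\Lambda^k_tdt$. The Euclidean norm is $|\cdot|$, the associated operator norm is $\|W\|$, and $\|\cdot\|_q$ is the norm of $L^q(P_x)$.

\begin{ass}\label{ass:1}~\\
1. For all $k$, $0<f_{min}\le f_k\le F$, $|f_k'|\le L$, and $f'_k$ is $L$-Lipschitz.\\
2. $\|W\|\le B$.
\end{ass}

None of these constants has to be small. Every row and every column of $W$ has Euclidean norm at most $B$.

The estimation is done one neuron at a time. We fix $i$ and write
$$V=X^i,\quad f=f_i,\quad w=(W_{ik})_k,\quad\lambda=\lambda_i,\quad m=m_i .$$
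Spike times cannot reveal the unit in which $V$ is measured, so we choose the unit for which $|w|=1$. Fix $0<\lambda_-\le\lambda_+$, $\bar m>0$ and a non-increasing function $\gamma:\R_+\to(0,\infty)$.

\begin{ass}\label{ass:2}
$|w|=1$, $\lambda\in[\lambda_-,\lambda_+]$, $|m|\le\bar m$, and $f'(v)\geq\gamma(|v|)$ for all $v$.
\end{ass}

This assumption concerns neuron $i$ only. Constants $C,c>0$ may depend on the bounds $f_{min},F,L,B,\lambda_\pm,\bar m,\gamma$ and on the parameters $q,T,K,K',\beta,D,\eta$ of the statement at hand. \emph{They never depend on $N$, on the number of inputs, on $t$ or on $x$.}

A \emph{candidate} is a quadruple $\theta=(g,w',\lambda',m')$, where $g$ is bounded, non-decreasing and left-continuous, $|w'|=1$, $w'_i=0$, $\lambda'\in[\lambda_-,\lambda_+]$ and $m'\in\R$. Its potential is computed from the spikes by
\begin{equation}\label{eq:U}
dU_t=-\lambda'(U_t-m')dt-U_{t-}dZ^i_t+w'\cdot dZ_t .
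\end{equation}
We put
$$\Delta_t=g(U_t)-f(V_t),\qquad\delta=|w-w'|+|\lambda-\lambda'| .$$

\subsection{Probabilistic results}
We identify $(Z_t)_{t\le T}$ with a finite subset $\omega$ of $\{1,\dots,N\}\times(0,T]$. The configuration $\omega+(k,r)$ has an additional spike of neuron $k$ at time $r$, all other spikes being unchanged.

\begin{theo}\label{theo:add}
Grant Assumption \ref{ass:1}, and let $T>0$ and $q>1$. For every $x$, every functional $\Phi(\omega)$ in $L^q(P_x)$ and every bounded measurable function $\chi$,
$$\sum_{k=1}^N\Big(\int_0^T\chi(r)\,E_x\big[\Phi(\omega+(k,r))-\Phi(\omega)\big]dr\Big)^2\le C\|\chi\|_\infty^2\|\Phi\|_q^2 .$$
\end{theo}

For independent Poisson processes and $q=2$, this is Bessel's inequality for the first chaos, see \cite[Chapter 18]{LP}. Taking $\Phi=v\cdot(Z_1-E_xZ_1)$ shows that the covariance matrix of the spike counts is bounded below by $c\,\mathrm{Id}$. Applying the theorem to $|\Phi|^a$ gives, for fixed $1\le a<b$ and all $k$,
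\begin{equation}\label{eq:energy}
\int_0^TE_x|\Phi(\omega+(k,r))|^adr\le C\|\Phi\|_b^a .
\end{equation}

The second result says that no change of the rate function can hide an error on the weights or on the leak.

\begin{theo}\label{theo:ident}
Grant Assumptions \ref{ass:1} and \ref{ass:2}. Let $K>0$ and let $x$ satisfy
\begin{equation}\label{eq:good}
P_x(|V_1|>K)\le e^{-F}/2 .
\end{equation}
Then for every candidate and every initial value $U_0\in\R$,
$$\delta^2\le C\,E_x\big[1_{\{Z^i_1=0\}}\Delta_1^2\big],$$
where $C$ depends neither on the candidate nor on $U_0$.
\end{theo}

Some control on the size of $V$ is needed, because a bounded rate function is flat at infinity. We shall work on the event
$$A_{t,D}=\Big\{\frac1t\int_0^t|V_s|ds\le D\Big\},$$
which replaces the compact state space of \cite{HKL}. For large $D$ it is likely for most neurons of any network, and for all of them if the weights are summable.

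\begin{prop}\label{prop:size}
Grant Assumption \ref{ass:1}. Suppose that $\lambda_k\geq\lambda_-$ and $|m_k|,|x_k|\le\bar m$ for all $k$, and let $t\geq1$. Then
$$\frac1N\sum_{k=1}^N\frac1t\int_0^tE_x(X^k_s)^2ds\le C .$$
Moreover, with probability at least $1-Ne^{-Ft/3}$, we have $\frac1t\int_0^t|X^k_s|ds\le\bar m+\frac{2F}{\lambda_-}\sum_l|W_{kl}|$ for all $k$.
\end{prop}

\subsection{Statistical results}
We observe $(Z_s)_{s\le t}$ and nothing else. Let $\beta\geq2$. Let $H(\beta)$ be the set of functions $f$ which satisfy the conditions of Assumptions \ref{ass:1} and \ref{ass:2} and for which $f\circ\tan$ has H\"older norm of order $\beta$ at most $L$ on $(-\pi/2,\pi/2)$. The change of variable only serves to compactify the line. For suitable constants, $H(\beta)$ contains the usual sigmoids raised by a positive baseline. Suppose that $w$ has at most $d$ non-zero entries, where $1\le d\le N-1$, and put
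$$\eps^2=t^{-\frac{2\beta}{2\beta+1}}+\frac{d\log N}t .$$

Let $\Theta_t$ be the product of four nets of minimal size. The first is an $\eps$-net of $H(\beta)$ for the uniform norm. The others are $(Nt^2)^{-1}$-nets of the $d$-sparse unit vectors vanishing at $i$, of $[\lambda_-,\lambda_+]$ and of $[-\bar m,\bar m]$. Each net is contained in the set which it covers. With $U_0=0$ in \eqref{eq:U}, let $\hat\theta=(\hat f,\hat w,\hat\lambda,\hat m)$ minimize
\begin{equation}\label{eq:contrast}
\int_0^tg(U_s)^2ds-2\int_0^tg(U_{s-})dZ^i_s
\end{equation}
over $\Theta_t$, and let $\hat V$ be its potential. We treat $m$ as a nuisance parameter.

The error on $f$ is measured at the potentials which the neuron visits. Put
$$\mathcal E_s=|\hat f(V_s)-f(V_s)|^2+(|\hat V_s-V_s|\wedge1)^2 .$$
For a non-negative function $h$ on $[0,t]$, the trimmed mean $[h]_\eta$ is the infimum of $\frac1t\int_Gh_sds$ over the Borel sets $G\subset[0,t]$ of length at least $(1-\eta)t$.

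\begin{theo}\label{theo:main}
Grant Assumptions \ref{ass:1} and \ref{ass:2}. Let $f\in H(\beta)$, $D\geq1$ and $\eta\in(0,1)$. There are $C,c>0$ such that, if $\eps\le c$, then for every $x$ the following holds on $A_{t,D}$, outside an event of probability at most $Ce^{-2t\eps^2}$.

(i) We have
$$|\hat w-w|^2+|\hat\lambda-\lambda|^2+[\mathcal E]_\eta\le C\eps^2 .$$

(ii) If $\sum_k|w_k|\le D$, then also $\frac1t\int_0^t1_{\{|V_s|\le D\}}\mathcal E_sds\le C\eps^2$.
\end{theo}

Since $e^{-2t\eps^2}\le N^{-2}\exp(-2t^{1/(2\beta+1)})$, the theorem can be applied to all neurons at once.

For the lower bound the class must not be degenerate. We suppose that $B\geq1$, and that for some $f_0$ the class $H(\beta)$ contains $f_0+\chi$ for all $\chi$ supported in $[0,\bar m]$ with small enough H\"older norm of order $\beta$.

\begin{theo}\label{theo:lower}
There are $c,\eta_0,D_0,t_0>0$ such that for $N\geq11$, $4\le d\le N-1$, $t\geq t_0$, $D\geq D_0$ and $\eta\le\eta_0$,
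\begin{gather*}
\inf_{\hat w}\sup P_0\Big(A_{t,D},\ |\hat w-w|^2\geq c\Big(\frac{d\log(eN/d)}t\wedge1\Big)\Big)\geq\frac1{10},\\
\inf_{\hat f}\sup P_0\Big(A_{t,D},\ \big[|\hat f(V)-f(V)|^2\big]_\eta\geq c\,t^{-\frac{2\beta}{2\beta+1}}\Big)\geq\frac1{10}.
\end{gather*}
The infima are over all estimators and the suprema over the networks of Theorem \ref{theo:main}.
\end{theo}

Hence $\eps^2$ is the minimax rate for the joint loss when $d\le N^{1-a}$ for a fixed $a>0$, and it is within a factor of order $\log N$ of that rate in general. Minimizing \eqref{eq:contrast} requires an exhaustive search. The last theorem gives a fast algorithm and the exact order of the recording time for dense networks. It uses neither sparsity nor the class $H(\beta)$.

\begin{theo}\label{theo:online}
Let $D\geq1$ and $\eta>0$. There are a constant $C_0$ and an estimator $(\tilde w,\tilde\lambda)$ with the following property. If Assumptions \ref{ass:1} and \ref{ass:2} hold, $|x_i|\le\bar m$, $\frac1t\int_0^tE_xV_s^2ds\le D^2$ and $t\geq C_0N$, then
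$$E_x\big[|\tilde w-w|^2+|\tilde\lambda-\lambda|^2\big]\le\eta .$$
The estimator needs a number of arithmetic operations and evaluations of elementary functions which is polynomial in $N$, $t$ and the number of spikes.
\end{theo}

By Theorem \ref{theo:lower} with $d=N-1$, whose proof only uses networks satisfying the above moment bound, the order $N$ cannot be improved when $\eta$ is small and $D$ is large.

\begin{rem}
Unlike \cite{HKL}, we need spontaneous activity ($f_{min}>0$) and $\beta\geq2$, and our loss for $f$ is integrated rather than pointwise. When the first term of $\eps^2$ dominates, we do not claim that the rate is optimal for $w$ alone. Weights with non-zero mean of order $N^{-1/2}$ give $\|W\|\asymp\sqrt N$ and are not covered uniformly in $N$.
\end{rem}

\begin{rem}
Suppose that only $n$ neurons are recorded, among them $i$ and all its inputs. Then Theorems \ref{theo:main} and \ref{theo:online} hold with $n$ in place of $N$, since $N$ enters their proofs only as the number of spike trains used by the estimator.
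\end{rem}

\subsection{Examples}
Let all neurons have the same sigmoid rate and the same leak, and let the $m_k$ and $x_k$ be bounded.

\emph{Summable weights.} Suppose that the rows and columns of $W$ are bounded in $\ell^1$, and that the Euclidean norms of the rows are bounded below. After a change of unit for each neuron, our assumptions hold for all $i$. By Proposition \ref{prop:size}, both parts of Theorem \ref{theo:main} hold for all neurons simultaneously with high probability. For bounded in-degrees, the rate is $t^{-\beta/(2\beta+1)}$ even when $N=\exp(t^{1/(2\beta+1)})$.

\emph{Dense random weights.} Let the $W_{kl}$, $k\neq l$, be independent $\mathcal N(0,\sigma^2/N)$, with any $\sigma>0$. With probability tending to one, $\|W\|\le3\sigma$ and all rows $W_i$ have norm in $[\sigma/2,2\sigma]$. Fix such a matrix. By Proposition \ref{prop:size}, the moment bound of Theorem \ref{theo:online} fails for a proportion at most $C/D^2$ of the neurons. Since $|\tilde w|\le1$ by construction, we obtain
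$$\frac1N\sum_{i=1}^NE_x\Big|\tilde w^{(i)}-\frac{W_i}{|W_i|}\Big|^2\le\eta\qquad\text{for }t\geq C(\eta,\sigma)N .$$
So the $N(N-1)$ weights are learned from a bounded number of spikes per synapse.

\section{Adding a spike -- Proof of Theorem \ref{theo:add}}\label{sec:add}

\subsection{The score}
With respect to $N$ independent unit rate Poisson processes, $P_x$ has on $\cF_t$ the density
$$p_t(\omega)=\prod_{(l,r)\in\omega,\,r\le t}\Lambda^l_r(\omega)\ \exp\Big(-\sum_l\int_0^t(\Lambda^l_r(\omega)-1)dr\Big).$$
For a deterministic bounded field $\varphi=(\varphi_k(r))$, write $\bar\varphi_k=\sup_r|\varphi_k(r)|$ and $\|\varphi\|=|\bar\varphi|$. For $z=(k,r)\in\omega$ and $t\geq r$, put $\varphi(z)=\varphi_k(r)$ and $\rho_t(z)=p_t(\omega-z)/p_t(\omega)$. Define
$$\Sigma_t(\varphi)=\sum_{z=(k,r)\in\omega,\,r\le t}\varphi(z)\rho_t(z),\qquad S_t(\varphi)=\Sigma_t(\varphi)-\sum_k\int_0^t\varphi_k(r)dr .$$
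Mecke's formula \cite[Theorem 4.1]{LP} states that $E\sum_{z\in\omega}h(z,\omega)=\int Eh(z,\omega+z)dz$ under the Poisson law. It gives
$$E_x[\Phi\,S_T(\varphi)]=\sum_k\int_0^T\varphi_k(r)E_x[\Phi(\omega+(k,r))-\Phi(\omega)]dr .$$
Take $\varphi_k(r)=v_k\chi(r)$, apply H\"older's inequality and maximize over unit vectors $v$. Theorem \ref{theo:add} then follows from the next bound.

\begin{prop}\label{prop:score}
For each $p\geq2$ there is $C$ such that $\|S_t(\varphi)\|_p\le C\|\varphi\|$ for all $t\le T$, $x$ and $\varphi$.
\end{prop}

\begin{proof}
Let $c(t)$ be the supremum of $\|S_u(\varphi)\|_p$ over $u\le t$, $x\in\R^N$ and $\|\varphi\|\le1$. It is finite for each $N$, because $\rho_t(z)\le f_{min}^{-1}(F/f_{min})^{\#\omega}e^{NFT}$ and $\#\omega$ is dominated by a Poisson variable. We derive a closed inequality for $c$.

\emph{Step 1. The score is a martingale.} For $z=(k,r)\in\omega$ we have $\rho_r(z)=1/\Lambda^k_r$, and for $u>r$,
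$$d\rho_u(z)=\rho_{u-}(z)\sum_l\frac{\Lambda^l_u(\omega-z)-\Lambda^l_u(\omega)}{\Lambda^l_u(\omega)}d\tilde Z^l_u .$$
Therefore
$$S_t(\varphi)=\sum_l\int_0^t\frac{\varphi_l(u)+I_l(u)}{\Lambda^l_u}d\tilde Z^l_u,$$
where
$$I_l(u)=\sum_{z=(k,r)\in\omega,\,r<u}\varphi(z)\rho_{u-}(z)\big(\Lambda^l_u(\omega-z)-\Lambda^l_u(\omega)\big).$$
Kunita's inequality \cite[Theorem 4.4.23]{Ap} bounds the $p$-th moment of such a martingale $M$ by $C_pE[\langle M\rangle_t^{p/2}+\sum_{u\le t}|M_u-M_{u-}|^p]$. Using $\sum_l|a_l|^p\le(\sum_la_l^2)^{p/2}$ and Minkowski's inequality in $L^{p/2}$, we get
\begin{equation}\label{eq:kunita}
\|S_t(\varphi)\|_p^p\le C\int_0^t\Big(\|\varphi\|^2+\sum_l\|I_l(u)\|_p^2\Big)^{p/2}du .
\end{equation}

\emph{Step 2. The integrands are again scores.} Fix $u$ and $l$. Almost surely there is no spike at time $u$. Let $\tau$ be the last spike time of $l$ before $u$, with $\tau=0$ if there is none. Removing $(k,r)$ with $k\neq l$ changes $X^l_u$ by $-W_{lk}e^{-\lambda_l(u-r)}1_{\{r>\tau\}}$. Removing a spike of $l$ changes $\Lambda^l_u$ by at most $F$. We expand $f_l$ at $X^l_u(\omega)$. The derivative at this point does not depend on the removed spike, so
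\begin{equation}\label{eq:taylor}
|I_l(u)|\le L\,|\Sigma_u(\varphi^l1_{(\tau,u]})|+\Sigma_u(\psi^l),
\end{equation}
where, for $r\le u$,
$$\varphi^l_k(r)=W_{lk}e^{-\lambda_l(u-r)}\varphi_k(r),\qquad\psi^l_k(r)=(LW_{lk}^2+F1_{\{k=l\}})\bar\varphi_k .$$

The time $\tau$ is not a stopping time, but it is either $0$ or one of the spike times of $l$. Let $\sigma$ be one of these stopping times. On $\{\sigma\le u\}$, the density $p_u$ is the product of $p_\sigma$ and of the density of the process restarted from $X_\sigma$. Removing a spike after $\sigma$ affects only the second factor. The strong Markov property thus gives
$$E_x\big[|S_u(\varphi^l1_{(\sigma,u]})|^p\,\big|\,\cF_\sigma\big]\le c(u)^p\|\varphi^l\|^p .$$
Summing over $\sigma$, we find $E_x|S_u(\varphi^l1_{(\tau,u]})|^p\le(1+FT)c(u)^p\|\varphi^l\|^p$. Adding back the centering terms in \eqref{eq:taylor},
$$\|I_l(u)\|_p\le L\int_0^T|(W\varphi(r))_l|dr+T\sum_k\bar\psi^l_k+Cc(u)\big(\|\varphi^l\|+\|\psi^l\|\big).$$

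\emph{Step 3. Summation over $l$.} We bound the Euclidean norm in $l$ of each term. For the first we use $|W\varphi(r)|\le B\|\varphi\|$. For the second, the matrix $(W_{lk}^2)$ has row and column sums at most $B^2$, hence operator norm at most $B^2$. For the third,
$$\sum_l\|\varphi^l\|^2\le B^2\|\varphi\|^2,\qquad\sum_l\|\psi^l\|^2\le(L^2B^4+F^2)\|\varphi\|^2 .$$
So $\sum_l\|I_l(u)\|_p^2\le C(1+c(u)^2)\|\varphi\|^2$. By \eqref{eq:kunita}, $c(t)^p\le C\int_0^t(1+c(u)^p)du$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Size of the potentials -- Proof of Proposition \ref{prop:size}}
The drift of $(X^k)^2$ is
$$-2\lambda_kX^k(X^k-m_k)+2X^k(W\Lambda)_k+\sum_lW_{kl}^2\Lambda^l-(X^k)^2\Lambda^k,$$
which is at most $-\lambda_k(X^k)^2+(\lambda_km_k+(W\Lambda)_k)^2/\lambda_k+FB^2$. Hence
\begin{equation}\label{eq:size}
\frac1t\int_0^tE_x(X^k_s)^2ds\le C\Big(1+\frac1t\int_0^tE_x(W\Lambda_s)_k^2ds\Big).
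\end{equation}
The first claim follows from $|W\Lambda_s|^2\le B^2F^2N$. For the second, we have $|X^k_s|\le\bar m+\sum_l|W_{kl}|\int_0^se^{-\lambda_-(s-u)}dZ^l_u$. We integrate in $s$ and use the Poisson tail bound
\begin{equation}\label{eq:count}
P_x\big(\max_lZ^l_t>2Ft\big)\le Ne^{-Ft/3}.
\end{equation}
This proves the proposition. \hfill$\square$

\section{Identifiability -- Proof of Theorem \ref{theo:ident}}\label{sec:ident}

\subsection{Two additional spikes}
Fix a candidate and let $Q=\{Z^i_1=0\}$, so that $P_x(Q)\geq e^{-F}$. Put $J=(e^{-\lambda_-},1)$ and $\alpha=\lambda/\lambda'$. Let $k\neq i$ and $y\in J$. On $Q$, adding a spike of $k$ at time $1+(\log y)/\lambda'$ moves $(U_1,V_1)$ by $(w'_ky,w_ky^\alpha)$. The Jacobian of this change of variable is bounded above and below. On $J$, the function $\kappa(y)=\alpha y^{\alpha-1}$ satisfies
\begin{equation}\label{eq:kappa}
|\kappa-1|\le C|\lambda-\lambda'|,\qquad c|\lambda-\lambda'|\le|\kappa'|\le C|\lambda-\lambda'| .
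\end{equation}

Choose $j$ such that $|w'_j|=\max_k|w'_k|$. We add a spike of $j$, which smooths the law of $U_1$, and then a spike of an arbitrary neuron $k\neq i$. Let $\chi_0,\chi$ be $C^1$ probability densities with compact support in $J$. For a bounded function $h(u,v)$, which may also depend on $y_0$ and $y$, put
$$\langle h\rangle_k=\iint\chi_0(y_0)\chi(y)E_x\big[1_Q\,h(U_1+w'_jy_0+w'_ky,\,V_1+w_jy_0^\alpha+w_ky^\alpha)\big]dy_0dy .$$
Define $\langle h\rangle_0$ in the same way, without the terms $w'_ky$ and $w_ky^\alpha$. We write $\|a_k\|_{\ell^2}=(\sum_{k\neq i}a_k^2)^{1/2}$ and $\nabla^y_k=w'_k\partial_u+w_k\kappa(y)\partial_v$.

\begin{lem}\label{lem:two}
Let $H(u,v)$ be bounded and $C^1$ with bounded gradient, and put $e=\|1_QH(U_1,V_1)\|_2$. Let $h$ be bounded and independent of $y$. With $C$ depending also on $\chi_0$ and $\chi$,
\begin{align*}
&(a)\ \ \|\langle\nabla^y_kH\rangle_k\|_{\ell^2}\le Ce,&&(b)\ \ \|\langle\nabla^{y_0}_jH\rangle_k-\langle\nabla^{y_0}_jH\rangle_0\|_{\ell^2}\le Ce,\\
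&(c)\ \ |\langle\nabla^{y_0}_jH\rangle_0|\le Ce,&&(d)\ \ \|\langle h\rangle_k-\langle h\rangle_0\|_{\ell^2}\le C\|h\|_\infty .
\end{align*}
\end{lem}

\begin{proof}
For $\zeta\in\{\chi_0,-\chi_0'\}$ let
$$\Phi_\zeta=1_Q\int\zeta(y_0)H(U_1+w'_jy_0,V_1+w_jy_0^\alpha)dy_0 .$$
By \eqref{eq:energy}, $\|\Phi_\zeta\|_{3/2}\le Ce$. For (a), apply Theorem \ref{theo:add} with $q=3/2$ to $\Phi_{\chi_0}$, with the weight $-\chi'(y)dy$. This weight has integral zero, and an integration by parts in $y$ produces $\nabla_k^y$. An integration by parts in $y_0$ gives $E_x\Phi_{-\chi_0'}=\langle\nabla^{y_0}_jH\rangle_0$, whence (c). Theorem \ref{theo:add} applied to $\Phi_{-\chi_0'}$ with the weight $\chi(y)dy$ gives (b). Applied with the same weight to the analogue of $\Phi_{\chi_0}$ for $h$, it gives (d).
\end{proof}

\subsection{Proof of Theorem \ref{theo:ident}}
By one-sided mollification and dominated convergence, we may assume that $g$ is $C^1$ with bounded derivative. Take $H(u,v)=g(u)-f(v)$, so that $e=\|1_Q\Delta_1\|_2$. Put $a_k=\langle g'(u)\rangle_k$ and $b_k=\langle f'(v)\rangle_k$, also for $k=0$. By \eqref{eq:good}, $P_x(Q,|V_1|\le K)\geq e^{-F}/2$. Therefore
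\begin{equation}\label{eq:b}
b_k\geq\gamma(K+2)e^{-F}/2,\qquad|b_k-b_0|\le L|w_k| .
\end{equation}

Fix two points $y_1\neq y_2$ in $J$ and a small $r>0$. Let $\chi_0$ be supported within distance $r$ of $y_1$, and $\chi$ within distance $r$ of $y_*$, where $y_*\in\{y_1,y_2\}$. In Lemma \ref{lem:two} we replace $\kappa(y)$ by $\kappa(y_*)$ and $\kappa(y_0)$ by $\kappa(y_1)$. By \eqref{eq:kappa}, the $k$-th entries in (a) and (b) change by at most $Cr|\lambda-\lambda'||w_k|$; for (b) we use that $f'$ is Lipschitz. The quantity in (c) changes by at most $Cr|\lambda-\lambda'|$. With $e'=C_re+Cr|\lambda-\lambda'|$, where only $C_r$ depends on $r$, we obtain
\begin{align}
\|w'_ka_k-\kappa(y_*)w_kb_k\|_{\ell^2}&\le e',\label{eq:1}\\
\|w'_j(a_k-a_0)-\kappa(y_1)w_j(b_k-b_0)\|_{\ell^2}&\le e',\label{eq:2}\\
|w'_ja_0-\kappa(y_1)w_jb_0|&\le e'.\label{eq:3}
\end{align}

Let $\varrho=a_0/b_0$. It is non-negative and does not depend on $y_*$. By \eqref{eq:3} and \eqref{eq:b}, $|\kappa(y_1)w_j-\varrho w'_j|\le Ce'$. Inserting this in \eqref{eq:2} and using $\|b_k-b_0\|_{\ell^2}\le L$, we get
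$$\|w'_j(a_k-\varrho b_k)\|_{\ell^2}\le Ce' .$$
Since $|w'_k|\le|w'_j|$, this implies $\|w'_k(a_k-\varrho b_k)\|_{\ell^2}\le Ce'$. Note that we have not divided by $w'_j$, which is of order $N^{-1/2}$ in a dense network. We subtract \eqref{eq:1} and divide the $k$-th entry by $b_k$:
\begin{equation}\label{eq:colinear}
|\kappa(y_*)w-\varrho w'|\le Ce',\qquad y_*\in\{y_1,y_2\}.
\end{equation}
Comparing the two choices of $y_*$ gives
$$c|\lambda-\lambda'|\le|\kappa(y_1)-\kappa(y_2)|\le CC_re+Cr|\lambda-\lambda'| .$$
We now fix $r$ so small that the last term is absorbed. Then $|\lambda-\lambda'|\le Ce$. By \eqref{eq:kappa} and \eqref{eq:colinear}, $|w-\varrho w'|\le Ce$. Both vectors have norm one and $\varrho\geq0$, so $|\varrho-1|\le Ce$ and $|w-w'|\le Ce$. \hfill$\square$

\subsection{Recovering the membrane potential}
Theorem \ref{theo:ident} does not yet show that $U$ is close to $V$, because the drift $(w'-w)\cdot\Lambda$ could be of order $\delta\sqrt N$. To exclude such an offset, we compare the trajectory with a copy in which neuron $i$ has been reset. In this subsection $g$ is $C^1$ with bounded derivative, and $\chi_0,\chi$ are fixed.

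\begin{lem}\label{lem:shift}
If $H$ is $C^1$ with bounded gradient and $|H|\le1$, then
$$|\langle\partial_uH+\partial_vH\rangle_0|\le C(1+\delta\|\partial_vH\|_\infty).$$
\end{lem}

\begin{proof}
Put $G=\partial_uH+\partial_vH$ and $M=1+\delta\|\partial_vH\|_\infty$. We have $\nabla^y_kH=w'_kG+(w_k\kappa(y)-w'_k)\partial_vH$, and $\|\sup_y|w_k\kappa(y)-w'_k|\|_{\ell^2}\le C\delta$. So Lemma \ref{lem:two}(a) gives $\|w'_k\langle G\rangle_k\|_{\ell^2}\le CM$. Parts (b) and (d), with $h=(w_j\kappa(y_0)-w'_j)\partial_vH$, give $\|w'_j(\langle G\rangle_k-\langle G\rangle_0)\|_{\ell^2}\le CM$. As $|w'_k|\le|w'_j|$, we conclude that $|\langle G\rangle_0|=\|w'_k\langle G\rangle_0\|_{\ell^2}\le CM$.
\end{proof}

\begin{lem}\label{lem:offset}
There is a constant $z_0\in(0,1]$, not depending on $K$, with the following property. If \eqref{eq:good} holds, $|z|\le z_0/2$ and $z'\in\R$, then
$$|z-z'|\wedge\frac{z_0}2\le C(\delta+e_1+e_2),$$
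where $e_1=\|1_Q\Delta_1\|_{3/2}$ and $e_2=\|1_Q(g(U_1+z')-f(V_1+z))\|_{3/2}$.
\end{lem}

\begin{proof}
Let $z''$ be the projection of $z'$ on $[-z_0,z_0]$. It lies between $z$ and $z'$, and $|z''-z|\geq|z-z'|\wedge(z_0/2)$. It suffices to bound $a=\gamma(K+2)|z''-z|/2$, and we may assume $a>\delta$.

Choose a $C^1$ function $\phi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$, with $|\phi'|\le3$. Put
$$H_\zeta(u,v)=\phi\Big(\frac{g(u+\zeta)-f(v+\zeta)}a\Big).$$
Then $\delta\|\partial_vH_\zeta\|_\infty\le3L$. By Lemma \ref{lem:shift}, the map $\zeta\mapsto\langle H_\zeta\rangle_0$ is Lipschitz, with a constant $C_1$ not depending on $K$. We take $z_0=1\wedge e^{-F}/(4C_1)$, so that $\langle H_0\rangle_0-\langle H_{z''}\rangle_0\le e^{-F}/4$.

By \eqref{eq:energy} and Markov's inequality, $\langle H_0\rangle_0\geq P_x(Q)-Ce_1/a$. Next, suppose that $|v|\le K+1$ and $|g(u+z')-f(v+z)|\le a$. If $z'>z$, then by monotonicity
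$$g(u+z'')-f(v+z'')\le g(u+z')-f(v+z)-2a\le-a .$$
The case $z'<z$ is symmetric, and in both cases $H_{z''}(u,v)=0$. Therefore $\langle H_{z''}\rangle_0\le P_x(Q)-e^{-F}/2+Ce_2/a$. The three inequalities give $e^{-F}/4\le C(e_1+e_2)/a$.
\end{proof}

\begin{prop}\label{prop:potential}
Let $K,K'\geq1$ and $T=2+\lambda_-^{-1}\log(2K/z_0)$. Call $r\in(0,1)$ \emph{calm} if $P_x(|V_T|>K'\,|\,\cF_r)\le e^{-FT}/4$. For all $x$ and $U_0$,
$$E_x\int_0^11_{\{r\text{ calm},\,|V_r|\le K\}}(|U_r-V_r|\wedge1)^2dr\le C\big(\delta^2+E_x\Delta_T^2\big).$$
\end{prop}

\begin{proof}
Fix $r$ and put $z=-e^{-\lambda(T-r)}V_r$ and $z'=-e^{-\lambda'(T-r)}U_r$. Let
$$\Psi_r=1_{\{Z^i_T=Z^i_r\}}\big(g(U_T+z')-f(V_T+z)\big).$$
This is a function of the spikes after $r$. It is the value which $1_{\{Z^i_T=Z^i_r\}}\Delta_T$ would take if $i$ were reset at time $r$.

Suppose that $r$ is calm and $|V_r|\le K$. Then $|z|\le z_0/2$. Consider the event that $i$ does not spike in $(r,T-1]$ and that $X_{T-1}$ satisfies \eqref{eq:good} with $K'$ in place of $K$. By Markov's inequality, its probability given $\cF_r$ is at least $e^{-F(T-1)}-2e^Fe^{-FT}/4=e^{-F(T-1)}/2$. On this event we apply Lemma \ref{lem:offset} to the interval $[T-1,T]$, and then take the conditional expectation given $\cF_r$. Since
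$$U_r-V_r=e^{\lambda'(T-r)}(z-z')+(e^{(\lambda'-\lambda)(T-r)}-1)V_r,$$
Jensen's inequality gives
\begin{equation}\label{eq:pointwise}
|U_r-V_r|\wedge1\le C\big(\delta+E_x[\Delta_T^2|\cF_r]^{1/2}+E_x[|\Psi_r|^{3/2}|\cF_r]^{2/3}\big).
\end{equation}

It remains to replace the artificial reset by a true spike. Let $P^r$ be the law of the spikes in $(r,T]$ when the process is restarted from the state which follows $X_r$ after a spike of $i$. Along any configuration, the intensities $\Lambda$ of $P_x(\cdot|\cF_r)$ and $\bar\Lambda$ of $P^r$ satisfy
$$|\Lambda-\bar\Lambda|^2\le F^2+L^2\sum_lW_{li}^2\le C .$$
The fourth power of $dP_x(\cdot|\cF_r)/dP^r$ is a probability density times
$$\exp\int_r^T\sum_l\Big(\frac{(\Lambda^l)^4}{(\bar\Lambda^l)^3}-4\Lambda^l+3\bar\Lambda^l\Big)du\le\exp\Big(C\int_r^T|\Lambda-\bar\Lambda|^2du\Big)\le C .$$
By H\"older's inequality, the last term of \eqref{eq:pointwise} is at most $C(E^r\Psi_r^2)^{1/2}$. Finally, by the compensation formula and the strong Markov property,
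$$f_{min}E_x\int_0^1E^r\Psi_r^2\,dr\le E_x\int_0^11_{\{Z^i_T=Z^i_r\}}\Delta_T^2\,dZ^i_r\le E_x\Delta_T^2,$$
since only the last spike of $i$ can contribute. We square \eqref{eq:pointwise} and integrate.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

\subsection{Two martingale inequalities}

\begin{lem}\label{lem:oracle}
Let $\mathcal P$ be a finite family of predictable processes with values in $[0,F]$, and let $\hat p$ minimize $R(p)=\int_0^tp_s^2ds-2\int_0^tp_sdZ^i_s$ over $\mathcal P$. With probability at least $1-2|\mathcal P|e^{-y}$,
$$\int_0^t(\hat p_s-\Lambda^i_s)^2ds\le3\min_{p\in\mathcal P}\int_0^t(p_s-\Lambda^i_s)^2ds+32Fy .$$
\end{lem}

\begin{proof}
With $h=p-\Lambda^i$ we have $R(p)-R(\Lambda^i)=\int h^2ds-2\int hd\tilde Z^i$. For $a=\pm1/(4F)$, the process $\exp(a\int hd\tilde Z^i-a^2F\int h^2ds)$ is a supermartingale. So $|\int hd\tilde Z^i|\le\frac14\int h^2ds+4Fy$ for all $p\in\mathcal P$, with the stated probability. The claim follows from $R(\hat p)\le R(p)$.
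\end{proof}

\begin{lem}\label{lem:lag}
Let $(\xi_s)$ be a measurable process with values in $[0,1]$ such that $\xi_s$ is $\cF_{s+T}$-measurable. Put $\bar\xi_s=E_x[\xi_s|\cF_s]$. For any $u$, with probability at least $1-2e^{-y}$,
$$\int_0^u\bar\xi_sds\le2\int_0^u\xi_sds+2Ty,\qquad\int_0^u\xi_sds\le2\int_0^u\bar\xi_sds+Ty .$$
\end{lem}

\begin{proof}
Let $\zeta_s$ be $\bar\xi_s/2-\xi_s$ or $\xi_s-2\bar\xi_s$. By convexity, $E_x[e^{\zeta_s}|\cF_s]\le1$. Hence $E_x\exp\sum_{n:\,a+nT\le u}\zeta_{a+nT}\le1$ for each $a\in[0,T)$. Jensen's inequality in $a$ gives $E_x\exp(T^{-1}\int_0^u\zeta_sds)\le1$, and Markov's inequality concludes.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}, $(i)$}
The entropy bound for H\"older balls \cite[Theorem 2.7.1]{VW} gives $\log|\Theta_t|\le C(\eps^{-1/\beta}+d\log(Nt))$. We have $\eps^{-1/\beta}\le t^{1/(2\beta+1)}$. Also $d\log t\le C(d\log N+t^{1/(2\beta+1)})$, as one sees by separating the cases $t\le N^{4\beta+2}$ and $t>N^{4\beta+2}$. Thus
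$$y:=\log|\Theta_t|+2t\eps^2\le Ct\eps^2 .$$
We use Lemma \ref{lem:oracle} once and Lemma \ref{lem:lag} a bounded number of times for each $\theta\in\Theta_t$, with this value of $y$. The exceptional events have total probability at most $Ce^{-2t\eps^2}$. We work on $A_{t,D}$ and outside these events. Conditional expectations are always computed for a fixed $\theta$ and then evaluated at $\theta=\hat\theta$.

\emph{Step 1. Prediction.} By \eqref{eq:count} and $\log N\le t\eps^2$, we may also assume that $\max_kZ^k_t\le2Ft$ and that $i$ spikes before time $2t\eps^2/f_{min}$. After this spike, the initial values $U_0$ and $V_0$ play no role. We have $|e^{-\lambda r}-e^{-\lambda'r}|\le|\lambda-\lambda'|/\lambda_-$ for all $r\geq0$. So from then on, the point of $\Theta_t$ closest to the true parameter satisfies $|U_s-V_s|\le Ct\sqrt N/(Nt^2)\le C/t$, and $|\Delta_s|\le C\eps$. Lemma \ref{lem:oracle} gives, for $\theta=\hat\theta$,
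\begin{equation}\label{eq:pred}
\int_0^t\Delta_s^2ds\le Ct\eps^2 .
\end{equation}

\emph{Step 2. Weights and leak.} Take $K=32e^FD$ and apply Lemma \ref{lem:lag} to $\xi_s=1_{\{|V_{s+1}|>K\}}$. The set of $s\le t-1$ for which $X_s$ violates \eqref{eq:good} has length at most $4e^F(Dt/K+y)\le t/4$, if $\eps$ is small. By Lemma \ref{lem:lag} for $\xi_s=\Delta_{s+1}^2/F^2$ and by \eqref{eq:pred},
$$\int_0^{t-1}E_x[\Delta^2_{s+1}|\cF_s]ds\le Ct\eps^2 .$$
So there is a time $s$ at which $X_s$ satisfies \eqref{eq:good} and $E_x[\Delta^2_{s+1}|\cF_s]\le C\eps^2$. Theorem \ref{theo:ident}, applied to the initial state $(X_s,U_s)$, gives $\delta\le C\eps$ for $\theta=\hat\theta$.

\emph{Step 3. Potential and spiking rate.} Now take $K=4D/\eta$, $T$ as in Proposition \ref{prop:potential}, and $K'=128e^{FT}D/\eta$. For $s\le t-T$ and $r\in(s,s+1)$, call $(s,r)$ calm if $P_x(|V_{s+T}|>K'|\cF_r)\le e^{-FT}/4$. Put
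$$\xi_s=\int_s^{s+1}1_{\{(s,r)\text{ calm},\,|V_r|\le K\}}(|U_r-V_r|\wedge1)^2dr,\qquad\xi'_s=\int_s^{s+1}1_{\{(s,r)\text{ not calm}\}}dr .$$
Proposition \ref{prop:potential} gives $\bar\xi_s\le C(\delta^2+E_x[\Delta^2_{s+T}|\cF_s])$. We apply Lemma \ref{lem:lag} to $\xi_s$ and to $\Delta_{s+T}^2/F^2$. With \eqref{eq:pred} and Step 2, this yields
\begin{equation}\label{eq:xi}
\int_0^{t-T}\xi_sds\le Ct\eps^2 .
\end{equation}
By Markov's inequality, $\bar\xi'_s\le4e^{FT}P_x(|V_{s+T}|>K'|\cF_s)$. Two more applications of Lemma \ref{lem:lag} give
$$\int_0^{t-T}\xi'_sds\le16e^{FT}Dt/K'+Cy=\eta t/8+Cy .$$

Let $G$ be the set of $r\in[1,t-T]$ such that $|V_r|\le K$ and $(s,r)$ is calm for at least half of the $s\in(r-1,r)$. Its complement in $[0,t]$ has length at most $T+1+Dt/K+2\int\xi'_sds\le\eta t$, if $\eps$ is small. By \eqref{eq:xi}, $\int_G(|\hat V_r-V_r|\wedge1)^2dr\le Ct\eps^2$. Since $\hat f$ is bounded and Lipschitz,
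\begin{equation}\label{eq:last}
|\hat f(V_r)-f(V_r)|\le C(|\hat V_r-V_r|\wedge1)+|\Delta_r| .
\end{equation}
With \eqref{eq:pred}, this gives $[\mathcal E]_\eta\le C\eps^2$. \hfill$\square$

\subsection{Proof of Theorem \ref{theo:main}, $(ii)$}
We repeat Step 3 with $K=D$ and $K'=4e^{FT}(D+\bar m+DFT)$. If $|V_r|\le D$, then $E_x[|V_{s+T}|\,|\,\cF_r]\le D+\bar m+DFT$, so $(s,r)$ is calm. The claim follows from \eqref{eq:pred}, \eqref{eq:xi} and \eqref{eq:last}. The times outside $[1,t-T]$ contribute at most $C\le Ct\eps^2$. \hfill$\square$

\section{Proof of Theorem \ref{theo:lower}}\label{sec:lower}

We use two facts from \cite[Lemma 4.10 and Corollary 2.18]{Ma}. First, if $n\geq4k\geq4$, there is a set $\mathcal S\subset\{0,1\}^n$ of words with $k$ ones, at mutual Hamming distances larger than $k/2$, such that $\log|\mathcal S|\geq0.23\,k\log(n/k)$. Second, if the Kullback divergences between laws $P^\sigma$, $\sigma\in\mathcal S$, are at most $\frac12\log|\mathcal S|$, then any disjoint events $B_\sigma$ satisfy $\min_\sigma P^\sigma(B_\sigma)\le0.85$.

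In both constructions $\lambda=\lambda_-$, all rows of $W$ other than $w$ vanish, and $f_l\equiv F$ for $l\neq i$. The inputs are thus independent Poisson processes. We shall have $\sum_lw_l=0$, hence $(W\Lambda)_i=0$. By \eqref{eq:size}, $\frac1t\int_0^tE_0V_s^2ds\le C$, and $P_0(A_{t,D})\geq0.98$ for $D\geq D_0$. The Kullback divergence between two such networks is at most $f_{min}^{-1}E\int_0^t(\Lambda^i_s-\bar\Lambda^i_s)^2ds$, where $\Lambda^i,\bar\Lambda^i$ are the two intensities.

\subsection{The weights}
Take $f=f_0$ and $m=0$. Let $n=\lfloor(N-3)/2\rfloor$ and $k=(\lfloor d/2\rfloor-1)\wedge\lfloor n/4\rfloor$. Then $k\log(n/k)\geq cd\log(eN/d)$. Let $b_0,\dots,b_n$ be unit vectors with zero sum, supported on disjoint pairs of neurons other than $i$. For $\rho\in(0,1]$ and $\sigma\in\mathcal S$, put
$$w^\sigma=\sqrt{1-\rho^2}\,b_0+\frac\rho{\sqrt k}\sum_{j=1}^n\sigma_jb_j .$$
These are $d$-sparse unit vectors. For $\sigma\neq\sigma'$, the vector $v=w^\sigma-w^{\sigma'}$ satisfies $\rho^2/2<|v|^2\le2\rho^2$.

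At time $s$ the two potentials differ by at most $\sup_{r\le s}|\int_r^se^{-\lambda(s-u)}v\cdot dZ_u|$. Since $v$ has zero sum, this integral is a martingale in reversed time. By Doob's inequality the supremum has second moment at most $2F|v|^2/\lambda$. So the divergences are at most $Ct\rho^2$. We choose $\rho^2=c(1\wedge k\log(n/k)/t)$ with $c$ small. The events $B_\sigma=\{|\hat w-w^\sigma|^2<\rho^2/8\}$ are disjoint, and the first bound follows.

\subsection{The spiking rate}
Take $w=b_0$, $m=\bar m$, $n=\lceil t^{1/(2\beta+1)}\rceil$ and $k=\lfloor n/4\rfloor$. Let $I=[0,\bar m(1-e^{-\lambda})]$. Let $\chi$ be smooth, supported in $(0,1)$, with values in $[0,1]$ and equal to $1$ on $[\frac14,\frac34]$. Put $h=an^{-\beta}$ and
$$f_\sigma(v)=f_0(v)+h\sum_{j=1}^n\sigma_j\chi\big(nv/|I|-j+1\big).$$
For a small constant $a$, these functions belong to $H(\beta)$, and the divergences are at most $Cth^2\le Ca^2n\le\frac12\log|\mathcal S|$.

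Cut $[0,t]$ into blocks of length $2$. Call a block successful if $i$ spikes in its first half, and if neither $i$ nor its two inputs spike during the unit of time following the first such spike. Given the past, this has probability at least $(1-e^{-f_{min}})e^{-3F}$. For $t\geq t_0$, the event $B$ that at least $ct$ blocks are successful thus has probability at least $0.98$ under every $P^\sigma$.

In a successful block, $V$ crosses $I$ at speed at most $\lambda\bar m$. For $\sigma\neq\sigma'$ we have $|f_\sigma-f_{\sigma'}|=h$ on a fixed proportion of $I$. Hence on $B$ we have $|f_\sigma(V_s)-f_{\sigma'}(V_s)|=h$ during a time at least $3\eta_0t$, for a constant $\eta_0>0$. The path $V$ is the same function of the spikes for all $\sigma$. Therefore the events
$$B_\sigma=B\cap\big\{[|\hat f(V)-f_\sigma(V)|^2]_{\eta_0}<\eta_0h^2/4\big\}$$
are disjoint. Since $[\,\cdot\,]_\eta\geq[\,\cdot\,]_{\eta_0}$ for $\eta\le\eta_0$, the second bound follows. \hfill$\square$

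\section{Proof of Theorem \ref{theo:online}}\label{sec:online}

We may assume that $t$ is an even integer. The algorithm learns the weights together with the \emph{inverse} of the rate function. It depends on two constants $K\geq2$ and $n\geq1$, chosen at the end. In this section, $C$ and $c$ do not depend on $K$, $K'$, $n$ or $\eta$.

\subsection{The algorithm}
Let $\ell$ run over a grid of $[\lambda_-,\lambda_+]$ with mesh $1/t$. Let $\tau_s$ be the last spike time of $i$ up to $s$, or $0$ if there is none. Define $Y_s\in\R^N$ by
$$Y^k_s=\int_{(\tau_s,s]}e^{-\ell(s-u)}dZ^k_u\quad(k\neq i),\qquad Y^i_s=1-e^{-\ell(s-\tau_s)} .$$
Let $b(p)\in\R^{n+1}$ be the vector of hat functions for the regular partition of $[0,F]$ into $n$ intervals. For $a\in\R^{n+1}$ put
$$g_a(u)=\min\big(\{p\in[0,F]:a\cdot b(p)\geq u\}\cup\{F\}\big).$$
This function is non-decreasing and left-continuous. Considering the cases $p=0$, $0<p<F$ and $p=F$, one sees that $p=g_a(u)$ satisfies
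\begin{equation}\label{eq:sign}
(u-a\cdot b(p))(p'-p)\le0\qquad\text{for all }p'\in[0,F].
\end{equation}

Start from $\vartheta_0=0$. Given $\vartheta_j=(v_j,a_j)\in\R^N\times\R^{n+1}$, put $p_s=g_{a_j}(v_j\cdot Y_{s-})$ for $s\in(2j,2j+2]$, and
$$G_j=\int_{2j}^{2j+2}(Y_{s-},-b(p_s))(dZ^i_s-p_sds),\qquad\vartheta_{j+1}=\vartheta_j+\frac{G_j}{\sqrt{Nt}} .$$
Let $w^{j,\ell}$ be obtained from $v_j$ by setting its $i$-th entry to zero and normalizing. If the remaining entries all vanish, take any unit vector vanishing at $i$. Write $p=p^\ell$, and let $\tilde\lambda$ minimize $R(p^\ell)$ over the grid. Let $\tilde w$ be the average of $w^{j,\tilde\lambda}$ over $0\le j<t/2$.

Between two spikes, all integrands are piecewise polynomial in $e^{-\ell s}$, with $O(n)$ pieces per block. So the integrals are explicit and the cost is polynomial.

\subsection{The prediction error}
Let $\ell$ be the grid point closest to $\lambda$. By \eqref{eq:sign} with $p'=\Lambda^i_s$, we have $E_x[\vartheta_j\cdot G_j]\le0$. Since $E_x(Y^k_s)^2\le C$, we also have $E_x|G_j|^2\le CN$. Expanding $|\vartheta_{j+1}-\vartheta^*|^2$ and summing over $j$, we find for every deterministic $\vartheta^*$
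\begin{equation}\label{eq:regret}
\sum_jE_x[\vartheta^*\cdot G_j]\le C(1+|\vartheta^*|^2)\sqrt{Nt}.
\end{equation}

Let $\psi(p)$ be the point of $[-K,K]$ at which $f$ is closest to $p$. The function $\psi$ is $1/\gamma(K)$-Lipschitz. Take $\vartheta^*=(v^*,a^*)$, where $a^*\cdot b$ interpolates $\psi$ at the nodes, and $v^*$ is $w$ with its $i$-th entry replaced by $m$. Then
$$|a^*\cdot b-\psi|\le\frac F{n\gamma(K)},\qquad E_x|v^*\cdot Y_s-V_s|\le\bar me^{-\lambda_-s}+\frac{C\sqrt N}t .$$
So \eqref{eq:regret} gives
$$\frac1tE_x\int_0^t(V_s-\psi(p_s))(f(V_s)-p_s)ds\le C\Big(nK^2\sqrt{\frac Nt}+\frac1{n\gamma(K)}\Big).$$

We claim that for all $v\in\R$ and $p\in[0,F]$,
$$(v-\psi(p))(f(v)-p)\geq c(f(v)-p)^2-Cv^2/K .$$
If $|v|\le K-1$, the two factors have the same sign, and either $p=f(\psi(p))$ or $|v-\psi(p)|\geq1$. The product is then at least $(f(v)-p)^2/(L\vee F)$. If $|v|>K-1$, then $|v|\geq K/2\geq1$, the product is at least $-3F|v|$, and $|v|\le2v^2/K$. This proves the claim. Consequently $\frac1tE_x\int_0^t(p^\ell_s-\Lambda^i_s)^2ds\le C\mu$, where
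$$\mu=\frac{D^2}K+\frac1{n\gamma(K)}+nK^2\sqrt{\frac Nt}+\frac{\log t}t .$$

For every grid point put $e_{s,\ell}=E_x[(p^\ell_{s+1}-\Lambda^i_{s+1})^2|\cF_s]$. The grid has $O(t)$ points. Lemmas \ref{lem:oracle} and \ref{lem:lag} with $y=2\log t$ therefore give
\begin{equation}\label{eq:selected}
\frac1tE_x\int_0^{t-1}e_{s,\tilde\lambda}\,ds\le C\mu .
\end{equation}

\subsection{Conclusion}
Let $s\in(2j,2j+1)$ and condition on $\cF_s$. If $i$ does not spike in $(s,s+1]$, then almost surely $p^\ell_{s+1}$ is a fixed bounded, non-decreasing, left-continuous function of
$$\int_s^{s+1}e^{-\ell(s+1-u)}w^{j,\ell}\cdot dZ_u .$$
This function is constant in the degenerate case where $v_j$ vanishes outside $i$. Theorem \ref{theo:ident}, applied with a level $K'$, gives for every $\ell$
$$|w^{j,\ell}-w|^2+|\ell-\lambda|^2\le C_{K'}e_{s,\ell}+C1_{\{P_x(|V_{s+1}|>K'|\cF_s)>e^{-F}/2\}} .$$
We take $\ell=\tilde\lambda$ and average over $s$ and $j$. By \eqref{eq:selected}, Jensen's inequality and Markov's inequality,
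$$E_x\big[|\tilde w-w|^2+|\tilde\lambda-\lambda|^2\big]\le CC_{K'}\mu+CD^2/K'^2 .$$
We choose $K'$, then $K$, then $n$, and finally $C_0$ large enough. None of these choices depends on $N$, and the right-hand side is then at most $\eta$ for all $t\geq C_0N$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ap} D. Applebaum. \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.

\bibitem{Br} D. R. Brillinger. A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}, Wadsworth, 1983.

\bibitem{DGLP} A. De Masi, A. Galves, E. L\"ocherbach, E. Presutti. Hydrodynamic limit for interacting neurons. \emph{J. Stat. Phys.} 158 (2015).

\bibitem{DGNP} E. De Santis, A. Galves, G. Nappo, M. Piccioni. Estimating the interaction graph of stochastic neuronal dynamics by observing only pairs of neurons. \emph{Stochastic Process. Appl.} 149 (2022).

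\bibitem{DGLO} A. Duarte, A. Galves, E. L\"ocherbach, G. Ost. Estimating the interaction graph of stochastic neural dynamics. \emph{Bernoulli} 25 (2019).

\bibitem{DLLL} A. Duarte, K. Laxa, E. L\"ocherbach, D. Loukianova. Nonparametric estimation of the jump rate in mean field interacting systems of neurons. Preprint, 2025.

\bibitem{DLV} A. Duarte, D. Loukianova, A. Velleret. LAN property for the parameter of the jump rate in mean field interacting systems of neurons. arXiv:2605.03698, 2026.

\bibitem{GL} A. Galves, E. L\"ocherbach. Infinite systems of interacting chains with memory of variable length -- a stochastic model for biological neural nets. \emph{J. Stat. Phys.} 151 (2013).

\bibitem{GR} Y. Gao, G. Raskutti. Improved prediction and network estimation using the monotone single index multi-variate autoregressive model. arXiv:2106.14630, 2021.

\bibitem{HRR} N. R. Hansen, P. Reynaud-Bouret, V. Rivoirard. Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21 (2015).

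\bibitem{HKL} P. Hodara, N. Krell, E. L\"ocherbach. Non-parametric estimation of the spiking rate in systems of interacting neurons. \emph{Stat. Inference Stoch. Process.} 21 (2018). arXiv:1604.07300.

\bibitem{KS} A. T. Kalai, R. Sastry. The Isotron algorithm: high-dimensional isotonic regression. \emph{COLT}, 2009.

\bibitem{KM} A. Klivans, R. Meka. Learning graphical models using multiplicative weights. \emph{FOCS}, 2017.

\bibitem{LP} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LBBHD} J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M. V. de Hoop, I. Dokmani\'c. On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400, 2026.

\bibitem{Ma} P. Massart. \emph{Concentration Inequalities and Model Selection}. Lecture Notes in Math. 1896, Springer, 2007.

\bibitem{MS} E. Mossel, A. Sridhar. Detecting mutual excitations in non-stationary Hawkes processes. arXiv:2601.11717, 2026.

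\bibitem{OR} G. Ost, P. Reynaud-Bouret. Sparse space-time models: concentration inequalities and Lasso. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

\bibitem{SMTJR} M. Simchowitz, H. Mania, S. Tu, M. I. Jordan, B. Recht. Learning without mixing: towards a sharp analysis of linear system identification. \emph{COLT}, 2018.

\bibitem{SCS} H. Sompolinsky, A. Crisanti, H. J. Sommers. Chaos in random neural networks. \emph{Phys. Rev. Lett.} 61 (1988).

\bibitem{VW} A. W. van der Vaart, J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{VTS} V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. \emph{AISTATS}, 2005.

\bibitem{WXDS} Y. Wang, B. Xie, N. Du, L. Song. Isotonic Hawkes processes. \emph{ICML}, 2016.

\end{thebibliography}

\end{document}
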